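# Improved approximation ratios for the Traveling Tournament Problem with maximum tour length two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best previously known approximation ratios for metric TTP-2 on $n$ teams are $1+3/n$ for even $n/2$ and $1+5/n$ for odd $n/2$. We improve them to $1+\frac{5}{4n}+O(n^{-2})$ and $1+\frac{3}{2n}+O(n^{-2})$, with a deterministic $O(n^3)$-time algorithm. We also prove that no guarantee relative to the standard independent lower bound can be better than $1+\frac{3}{4n}-O(n^{-2})$.

## 1. Introduction

An instance of TTP-2 has $n=2m$ teams and symmetric nonnegative distances $w$ that satisfy the triangle inequality. A *schedule* has $N=2n-2$ days, and every team plays once a day. We write $a@b$ for the game that $a$ plays at the home of $b$. A schedule is *feasible* if:

- every game $a@b$ with $a\ne b$ occurs exactly once;
- no two teams meet on consecutive days (*no-repeat*);
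- no team plays three consecutive home games or three consecutive away games.

Teams start and finish at home and travel directly between venues. The goal is to minimize the total distance traveled. The general traveling tournament problem was introduced in [3].

Let $M$ be a minimum-weight perfect matching of the teams. Campbell and Chen [1] showed that every feasible schedule costs at least the *independent lower bound*
$$\mathrm{LB}=\sum_a\sum_{b\ne a}w(a,b)+n\,w(M).$$

### Previous results

For $n\equiv0\pmod4$, Thielen and Westphal [8] obtained the ratio $1+16/n$. Xiao and Kou [11] improved it to $1+4/n+O(n^{-2})$, and Chatterjee and Roy [2] improved that for $n\le32$. For $n\equiv2\pmod4$, the ratio $3/2+O(1/n)$ of [8] was improved to $1+O(1/n)$ independently by Imahori [4] and by Zhao and Xiao [12].

The best known ratios are due to Zhao and Xiao [13]; see also the survey [9]. They have the form $1+\frac{\beta}{n(n-2)}$, with the following values of $\beta$.

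- For $n\equiv2\pmod4$ and $n\ge10$: $\beta=5n-20$.
- For $n\equiv0\pmod4$ and $n\ge8$: $\beta=3n-16$. This is refined to $3n-24$ when $8\mid n$ and $n\ge16$, and to $3n-32$ when $n\in\{32,64\}$.

Their algorithms take $O(n^3)$ time when randomized and $O(n^4)$ time when deterministic. For $n\equiv2\pmod4$, Kanaya and Takazawa [5] obtained the ratio $1+9/n$ deterministically in $O(n^3)$ time.

### New results

**Theorem 1.** There is a deterministic $O(n^3)$-time algorithm that computes a feasible schedule of cost at most $\alpha(n)\cdot\mathrm{LB}$, where:

| | Range of $n$ | $\alpha(n)$ | Previous ratio [13] |
|---|---|---|---|
| (a) | $n\equiv2\pmod 4$, $n\ge6$ | $1+\frac{3}{2n}+\frac1{n(n-2)}$ | $1+\frac5n-O(n^{-2})$ |
| (b) | $n\equiv0\pmod 4$, $n\ge8$ | $1+\frac2n$ | $1+\frac3n-O(n^{-2})$ |
| (c) | $n\equiv0\pmod 4$, $n\ge300$ | $1+\frac{5}{4(n-2)}$ | $1+\frac3n-O(n^{-2})$ |

The three cases correspond to $\beta=3n/2-2$, $\beta=2n-4$ and $\beta=5n/4$. They improve the bounds listed above for every even $n\ge10$ except $n=12$ and $n=16$.

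Thielen and Westphal [8] showed that LB cannot in general be attained. We prove a quantitative version.

**Theorem 2.** For every even $n\ge4$ there is an instance with $\mathrm{LB}>0$ and
$$\mathrm{OPT}\ \ge\ \Bigl(1+\frac{3n/4-3}{n(n-2)}\Bigr)\mathrm{LB}.$$

Thus the coefficients of $1/n$ in (a) and (c) are within factors $2$ and $5/3$ of the best possible guarantee relative to LB. Theorem 2 is not a hardness result, and we do not determine the optimal coefficient.

### Approach

Like [8, 11, 13], we group the teams into pairs along $M$. We use random labeling and conditional expectations as in [7, 13]. Our timetables are based on addition tables, as is the classical circle method (see [10]).

The main difference is that the two teams of a pair have *opposite* home–away patterns. The games between partners can then shift a pair's pattern relative to the other pairs, which lets all pairs meet. Earlier constructions pay separately for these shifts and for the games between partners.

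## 2. Reduction to counting bad trips

Fix a partition of the teams into $m$ *pairs*, and call the two teams of a pair *partners*. A *trip* is a maximal sequence of consecutive away games of one team. A trip is *good* if it is either a single game at the team's partner, or two games at the two teams of one pair. All other trips are *bad*.

The *link* of a trip of team $a$ is the edge $ab$ if the trip visits only $b$, and the edge $bc$ if it visits $b$ and $c$. Since each team visits every other team once, a feasible schedule costs exactly
$$\sum_a\sum_{b\ne a}w(a,b)+\sum_{\text{trips }T}w(\operatorname{link}T).\tag{1}$$
A trip is good exactly when its link joins two partners.

**Lemma 3.** Suppose we are given a feasible schedule on $n$ abstract paired teams with at most $\beta=O(n)$ bad trips. Then for any instance on $n$ teams we can find, deterministically in $O(n^3)$ time, a feasible schedule of cost at most $\bigl(1+\frac{\beta}{n(n-2)}\bigr)\mathrm{LB}$.

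*Proof.* Compute $M$ in $O(n^3)$ time [6]. Choose a uniformly random bijection from the abstract teams to the real teams that maps pairs to edges of $M$.

The good links of any one team are distinct edges of $M$. So all good links together weigh at most $n\,w(M)$.

Each bad link becomes a uniformly random edge outside $M$. There are $n(n-2)/2$ such edges, and their total weight is at most $\mathrm{LB}/2$. So each bad link has expected weight at most $\mathrm{LB}/(n(n-2))$. By (1), the bound holds in expectation.

To derandomize, fix the images of the pairs one at a time. Each time, minimize the conditional expected weight of the bad links. The conditional expected weight of a link is one of the following:

- a known distance;
- the average distance from an assigned team to the unassigned teams;
- the average weight of an edge outside $M$ between unassigned teams.

Maintain, for each team, its total distance to the unassigned teams. Then each candidate image is evaluated in $O(n+\beta)$ time. There are $m$ steps with at most $n$ candidates each. ∎

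It remains to construct schedules with few bad trips.

## 3. A cyclic construction: parts (a) and (b)

Let $m\ge3$ and $p=2m-1$. Number the pairs $0,\dots,m-1$. Pair $x$ consists of the teams $x^0$ and $x^1$, with superscripts modulo 2. We first define games on every day $j\in\mathbb Z$, and later cut out a finite schedule.

### Home–away patterns

Let $o_x(j)\in\{0,\dots,p-1\}$ be the residue of $j-4x$ modulo $p$. Define bits $u_x(j)$ by $u_x(0)=0$ and
$$u_x(j+1)\ne u_x(j)\iff o_x(j)\text{ is even}.$$
The maximal runs on which $u_x$ is constant have offsets $\{0\},\{1,2\},\dots,\{p-2,p-1\}$. There are $m$ runs in a period, so
$$u_x(j+p)\equiv u_x(j)+m\pmod2.\tag{2}$$
On day $j$, team $x^{u_x(j)}$ is away and its partner is at home. No team has three consecutive home games or three consecutive away games.

### Opponents

On day $j$, the away team of pair $x$ visits the home team of pair $\pi_j(x)$, where $\pi_j$ is defined as follows.

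| Value | Range | Days $j$ modulo $p$ |
|---|---|---|
| $\pi_j(x)=x$ | $x\ge1$ | $4x$ |
| $\pi_j(0)=0$ | | $1$ |
| $\pi_j(0)=y$ | $y\ge1$ | $4y-1,\ 4y+1$ |
| $\pi_j(x)=y$ | $1\le x<y$ | $2(x+y)-1,\ 2(x+y)$ |
| $\pi_j(x)=y$ | $x>y\ge0$ | $2(x+y),\ 2(x+y)+1$ |

Each $\pi_j$ is a well-defined permutation, because each of the following lists contains every residue modulo $p$ once.

- Pair $x\ge1$ is the visitor on days $2x,2x+1,\dots,2x+p-1$.
- Pair $0$ is the visitor on days $1,3,\dots,2p-1$.
- Pair $y\ge0$ is the host on days $2y+1,2y+2,\dots,2y+p$.

The *swap* of a game is obtained by replacing both teams by their partners.

**Lemma 4.**

1. If $x\ge1$ and $y\ne x$, the two consecutive days on which $x$ visits $y$ form a good trip of one team.
2. For every game, any $p$ consecutive days contain exactly one occurrence of that game or its swap.
3. No two teams meet on consecutive days.

*Proof.* (1) Let $s$ be the first of the two days.

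- If $x<y$, then $o_x(s)=2(y-x)-1$ and $o_y(s)=p-2(y-x)-1$.
- If $x>y$, then $o_x(s)=p-2(x-y)$ and $o_y(s)=2(x-y)$.

In both cases,
$$o_x(s)\text{ is odd and }o_y(s)\text{ is even}.\tag{3}$$
So the visiting team stays the same and the host changes.

(2) The two games inside a pair are swaps of each other, and each pair plays internally once per period.

For $x\neq y$, the four games of pair $x$ at pair $y$ form two swap classes. The class played on day $j$ is determined by $u_x(j)+u_y(j)\bmod 2$, which has period $p$ by (2). We must show that this sum differs on the two days in the table.

For $x\ge1$, this follows from (3). For $x=0$, consider the passage from day $4y-1$ to day $4y+1$. The bit $u_y$ changes twice. The bit $u_0$ changes exactly once, because $4y\not\equiv0\pmod p$.

(3) Suppose a team of $x$ visits a team of $y$ on day $j$, and they meet again on day $j+1$. By part 2 we have $x\ne y$, and the venue is reversed. Hence $\pi_{j+1}(y)=x$, and both $o_x(j)$ and $o_y(j)$ are even.

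Suppose $x\ge1$. By (3), $j$ is the second day of the visit and $o_y(j-1)$ is even. Two consecutive even offsets force $o_y(j)=0$. A pair $y\ge1$ plays internally at offset $0$, so $y=0$ and $j\equiv0$. But then $\pi_{j+1}(0)=0\ne x$, a contradiction.

Suppose $x=0$. Since $o_y(j)$ is even, (3) shows that $j+1$ is the first day of the visit of $y$ to $0$. Thus $j+1\equiv2y$, and $o_0(j)=2y-1$ is odd, a contradiction. ∎

In this infinite schedule every trip of a pair $x\ge1$ is good. Cutting between days $j$ and $j+1$ splits a trip of pair $x$ exactly when $o_x(j)$ is odd.

### Proof of Theorem 1(a)

Let $m$ be odd, and take the $2p=N$ days $4,\dots,2p+3$. By (2), the last $p$ days are the swaps of the first $p$ days. By Lemma 4 the schedule is feasible.

Since $o_0(3)=3$ is odd, pair $0$ makes $2m+1$ trips. For the other pairs:

- if $1\le x\le(m-1)/2$, then $o_x(3)=p+3-4x$ is even;
- if $x=(m+1)/2$, then $o_x(3)=0$;
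- if $(m+3)/2\le x\le m-1$, then $o_x(3)=2p+3-4x$ is odd.

Each of the last $(m-3)/2$ pairs has one truncated trip at each end of the schedule. The number of bad trips is therefore at most
$$(2m+1)+(m-3)=3n/2-2.$$
Apply Lemma 3. ∎

### Proof of Theorem 1(b)

Let $m\ge4$ be even. Take days $1,\dots,p$, followed by the swaps of days $p,p-1,\dots,1$. By Lemma 4, every game occurs once. At the junction every team changes from home to away or from away to home, so no run has length three.

A repeat at the junction would require a fixed point or a 2-cycle of $\pi_p$. The table gives no fixed point on day $p$. A 2-cycle on $x,y\ge1$ would require $2(x+y)\equiv0\pmod p$, which is impossible because $0<x+y<p$. Finally, $\pi_p(0)=m/2$, whereas $\pi_p^{-1}(0)=m-1\ne m/2$. So the schedule is feasible.

In each half, pair $0$ makes $m$ trips. For $x\ge1$, the offset $o_x(0)$ is odd exactly when $x\le m/2-1$. Each such pair has two truncated trips in each half. The number of bad trips is at most $2(m+m-2)=2n-4$. Apply Lemma 3. ∎

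## 4. At most $5n/4$ bad trips: part (c)

Let $n=4k$, so that $N=8k-2$. Divide the teams into $k$ *quads*. In each quad, name the teams by the elements of $\mathbb Z_4$, with pairs $\{0,2\}$ and $\{1,3\}$. We build a cyclic schedule on the days modulo $N$ and then cut it between days $N$ and $1$.

### 4.1 Slots and switches

For $1\le s\le N$, *slot* $s$ consists of days $s$ and $s+1$. Consecutive slots overlap in one day. For $1\le r\le2k-1$, *round* $r$ consists of the four slots $4r-1,\dots,4r+2$. Slots $1$ and $2$ belong to no round.

Each quad will be assigned two rounds $r<r'$. It has its *first switch* on day $4r+1$ and its *second switch* on day $4r'+2$. These days are at cyclic distance at least 5. A switch on day $j$ *closes* slots $j-1$ and $j$ for that quad. All its other slots are *open*.

In an open slot $s$, the quad's *state* $e\in\{0,1,2\}$ is the number of its switch days smaller than $s$. Its *type* is $s+e\bmod4$. Consecutive open slots have consecutive types. This includes slots $N$ and $1$, since $N+2\equiv0\pmod4$.

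**Slot games.** In an open slot $s$ of type $\tau$, the quad's *traveler* is team $\tau$. Its *hosts* are team $\tau+1$ on day $s$ and team $\tau+3$ on day $s+1$. The two hosts are partners.

For each slot $s$ we will choose a permutation $\rho_s$ of the quads open in $s$. The traveler of quad $x$ visits the two hosts of quad $\rho_s(x)$. We call this a *slot trip*.

**Switch games.** Put $\sigma=1$ for a first switch and $\sigma=3$ for a second switch. If the switch is on day $j$, then slots $j-2$ and $j+1$ both have type $\sigma+2$. Add the following games inside the quad.

| Day $j-1$ | Day $j$ | Day $j+1$ |
|---|---|---|
| $(\sigma-1)@\sigma$ | $\sigma@(\sigma+2)$ and $(\sigma+1)@(\sigma-1)$ | $(\sigma+1)@\sigma$ |

**Lemma 5.** Suppose the following conditions hold.

- **(R1)** Every team visits every pair outside its own quad in exactly one slot trip.
- **(R2)** A quad with switch rounds $r<r'$ is a fixed point of $\rho_s$ exactly for $s=4r-1$ and $s=4r'$.

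Then days $1,\dots,N$ form a feasible schedule with at most $4k+2h$ bad trips, where $h$ is the number of quads open in slot $N$.

*Proof.* *Each team plays once a day.* Suppose slots $s-1$ and $s$ are open, with types $\tau-1$ and $\tau$. On day $s$, teams $\tau-1,\tau$ travel and teams $\tau+1,\tau+2$ host.

Now consider a switch on day $j$. On day $j-1$, slot $j-2$ uses teams $\sigma+1,\sigma+2$. On day $j+1$, slot $j+1$ uses teams $\sigma+2,\sigma+3$. On days $j-1,j,j+1$ the switch games use exactly the remaining teams.

*Each game occurs once.* Condition (R1) covers the games between different quads. Inside a quad, the two switches supply
$$0@1,\ 1@3,\ 2@0,\ 2@1\qquad\text{and}\qquad 2@3,\ 3@1,\ 0@2,\ 0@3.$$
The two slots in (R2) have types $3$ and $1$. They supply the remaining games $3@0$, $3@2$, $1@2$ and $1@0$.

*No run has length three.* Away from switches, each team follows the periodic pattern AAHH, where A means away and H means home. Around a switch on day $j$ the patterns are:

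| Team | $j-3$ | $j-2$ | $j-1$ | $j$ | $j+1$ | $j+2$ | $j+3$ |
|---|---|---|---|---|---|---|---|
| $\sigma-1$ | H | H | A | H | H | A | A |
| $\sigma$ | A | H | H | A | H | H | A |
| $\sigma+1$ | A | A | H | A | A | H | H |
| $\sigma+2$ | H | A | A | H | A | A | H |

Any three consecutive days that meet $\{j-1,j,j+1\}$ lie within this table.

*No-repeat.* Since each game occurs once, a repeat would be a game followed immediately by its return game. We check each kind of game.

- After the first game of a slot trip, the visitor stays away.
- After the second game of a slot trip, the host stays at home, with one exception. In slot $j-2$ before a switch of the host's quad, the host next plays its partner. The partner was not the visitor, because slot games never join partners.
- After the switch game on day $j-1$, both teams play their partners.
- The returns of the switch games on day $j$ are played on the other switch day.
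- After the switch game on day $j+1$, team $\sigma$ stays at home.

*Bad trips.* In the cyclic schedule all slot trips are good. Each switch has two bad trips: that of $\sigma-1$ on day $j-1$, and that of $\sigma+1$ on days $j,j+1$. This gives $4k$ bad trips.

The cut turns each of the $h$ slot trips in slot $N$ into two bad trips. If the cut splits a switch trip of $\sigma+1$, one of the two parts is good, so the count does not increase. ∎

### 4.2 Switch rounds and meetings

We obtain (R1) from two kinds of visits.

- A *meeting* of quads $x$ and $y$ occupies a round in which neither switches and their states have opposite parity. All four permutations of that round transpose $x$ and $y$. Every team $\tau$ of either quad then visits the pair $\{\tau,\tau+2\}$ of the other.
- Suppose $x\ne y$ have the same type $\tau$ in slot $s$, and $\rho_s(x)=y$. We say that the *$\tau$-arc* $x\to y$ is used. Team $\tau$ of $x$ then visits the pair $\{\tau+1,\tau+3\}$ of $y$.

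Apart from the fixed points in (R2), we use only these two kinds of visits. So (R1) holds if every two quads have exactly one meeting and, for each $\tau$, every $\tau$-arc is used exactly once.

Assume $k\ge75$. Number the quads $1,\dots,k$ and put
$$K=k+2,\qquad P=\{x:2x\le k\},\qquad Q=\{x:2x>k\}.$$
Arrange the rounds in this order:

1. $k-10$ *initial* rounds.
2. One round in which all quads of $P$ have their first switch.
3. *Steps* $t=-1,0,\dots,k$. The five steps $t\in\{-1,0,1,k-1,k\}$ are *double* and take two rounds each. The other steps take one round each.
4. One round in which all quads of $Q$ have their second switch.

The total is $(k-10)+1+(k+7)+1=2k-1$ rounds, as required.

A quad $x\in P$ has its second switch in step $2x\in[2,k]$. A quad $x\in Q$ has its first switch in step $2x-K\in[-1,k-2]$. A switch in a double step takes place in its first round. Consequently, in step $t$, quad $x$:

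- switches if $2x\in\{t,t+K\}$;
- has state 1 throughout if $t<2x<t+K$;
- has an even state throughout otherwise.

Let distinct quads $x$ and $y$ meet in the unique step $t\equiv x+y\pmod K$. The meetings of a step are disjoint. To check the parity condition, let $x<y$.

- If $x+y=t$, then $2x<t<2y<t+K$. So $x$ has an even state and $y$ has state 1.
- Otherwise $x+y=t+K$. Then $x\ge t+2$, so $t<2x<t+K<2y$. So $x$ has state 1 and $y$ has an even state.

The quads without a meeting in step $t$ are the switching quads and those in $\{t,t+1\}\cap[1,k]$. A double step has at most one switching quad, and hence at least $(k-3)/2\ge36$ meetings. Divide these between its two rounds, with at least 18 in each.

Only the quads of $P$ are open in slot $N$. Thus $h=\lfloor k/2\rfloor$.

### 4.3 Completing the permutations

Consider a slot of a non-initial round. Call a quad *free* if it is open, is not in a meeting, and is not fixed by (R2). Partition the free quads by state, and call the nonempty parts *groups*. All quads of a group have the same type, which we call the type of the group.

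We will choose a fixed-point-free permutation of every group so that no $\tau$-arc is used twice.

There are $k+9$ non-initial rounds. Each quad spends $k-1$ of them in meetings and switches in two, so it is free throughout the other eight. It also has one free slot of type 3 in its first switch round, and one of type 0 in its second. Therefore
$$\text{each quad lies in exactly }g_\tau\text{ groups of type }\tau,\quad\text{where } g_0=g_3=9,\ \ g_1=g_2=8.\tag{4}$$

**Small groups.** Consider a single-round step, so $2\le t\le k-2$. Quads $t$ and $t+1$ are free and have state 1. A switching quad also has state 1 in its free slot. So each slot has exactly one group, namely $\{t,t+1\}$ with possibly one additional quad $z$:

- in type 0, $z=t/2$ if this is an integer;
- in type 3, $z=(t+K)/2$ if this is an integer.

If there is no additional quad, transpose $t$ and $t+1$. Otherwise use the cycle $z\to t\to t+1\to z$.

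We check that no $\tau$-arc repeats. Call $y-x$ the *difference* of the arc $x\to y$. The arcs $t\to t+1$ and $t+1\to t$, for $2\le t\le k-2$, are distinct and have differences $\pm1$.

In type 0, the two arcs through $z$ have differences $t/2$ and $-t/2-1$. In type 3, they have differences $(k-t)/2$ and $-(k-t)/2-1$. Within each type, these differences are all distinct as $t$ varies. The only such arcs with difference $\pm1$ are $1\to2$ and $k-1\to k$. Neither has the form $t\to t+1$ with $2\le t\le k-2$.

**Large groups.** Every remaining group has at least 18 quads. In the rounds of items 2 and 4 above, the groups are $P$ and $Q$. In a double step only two states occur: states 0 and 1 if $t\le1$, and states 1 and 2 if $t\ge k-1$. In either round of that step, the meetings assigned to the other round leave at least 18 free quads of each state.

Process these groups one at a time. For a group of type $\tau$ and size $f\ge18$, form the bipartite graph on two copies of the group whose edges are the unused $\tau$-arcs. By (4), each vertex loses at most eight edges to earlier groups, and one more because loops are excluded. The minimum degree is therefore at least $f-9\ge f/2$.

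Hall's condition holds. A nonempty set of at most $f/2$ vertices on one side has at least $f/2$ neighbors, and a larger set is adjacent to every vertex on the other side. A perfect matching gives the required permutation.

**The initial slots.** It remains to define $\rho_s$ for $1\le s\le4(k-10)+2$. In these slots all quads are open and have state 0. Types 0 and 3 occur $k-10$ times each, and types 1 and 2 occur $k-9$ times each. So type $\tau$ occurs exactly $k-1-g_\tau$ times.

By (4), the unused $\tau$-arcs form a $(k-1-g_\tau)$-regular bipartite graph on two copies of the quads. By König's edge-coloring theorem, this graph splits into $k-1-g_\tau$ perfect matchings. Use one in each remaining slot of type $\tau$. Now every $\tau$-arc is used exactly once.

### Proof of Theorem 1(c)

Conditions (R1) and (R2) hold. Lemma 5 gives a feasible schedule with at most
$$4k+2\lfloor k/2\rfloor\le 5n/4$$
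bad trips. The construction needs a constant number of bipartite matchings and four bipartite edge colorings. Each takes $O(k^3)$ time by the standard alternating-path methods. Apply Lemma 3. ∎

## 5. The limit of the independent lower bound

We use the instance with which Zhao and Xiao [13] showed that their own analysis is tight. Partners are at distance 0, and all other distances are 1. Then $\mathrm{LB}=n(n-2)$. By (1), a feasible schedule with $\beta$ bad trips costs exactly $n(n-2)+\beta$. Theorem 2 therefore follows from the next lemma.

**Lemma 6.** For $n\ge4$ and any pairing, every feasible schedule has at least $3n/4-3$ bad trips.

*Proof.* A game is *internal* if it is between partners, and *external* otherwise. A trip is *lone* if it contains exactly one external game. Lone trips are bad.

For each pair $X$, *mark* the following external games of its teams:

- home games that belong to a bad trip of the visitor;
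- away games that belong to a lone trip.

Every bad trip produces exactly two marks in total. If it has two external games, each is marked for the host's pair. If it is lone, its external game is marked for both pairs involved. So there are $2\beta$ marks.

**Step 1: marks come in even numbers.** The two internal games of $X$ divide the other days into at most three nonempty intervals. By no-repeat, the interval between the two internal games is nonempty.

On each day of an interval, $X$ plays two external games. Its unmarked external games split into couples on consecutive days. Each couple is either a trip of a team of $X$ with two external games, or a good trip visiting $X$. So each interval contains an even number of marks of $X$.

**Step 2: every day adjacent to an internal game carries a mark.** Let $X=\{a,b\}$, and let $b@a$ be played on day $j<N$. If $b$ is away on day $j+1$, its trip is lone, so that game is marked.

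Otherwise $b$ is at home on day $j+1$. If this game is unmarked, its visitor also visits $a$, necessarily on day $j+2$. Then $a$ is at home on days $j$ and $j+2$. So $a$ makes a lone trip on day $j+1$, and that game is marked.

The argument for day $j-1$ is symmetric.

By Steps 1 and 2, every nonempty interval has at least two marks. Thus every pair either has at least four marks or has exactly two. Call a pair with exactly two marks *cheap*. A cheap pair has its internal games on days $1$ and $N$, and its marks on days $2$ and $N-1$.

**Step 3: all but at most three cheap pairs have both teams at home on day 2.** Let $\{a,b\}$ be cheap, with $b@a$ on day 1 and $a@b$ on day $N$.

Team $a$ starts at home and ends away, so it has equally many home runs and away runs. It also has equally many home games and away games, and all runs have length one or two. Hence $a$ has equally many home runs of length one and away runs of length one.

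Every team has $n-2$ external away games, and hence an even number of lone trips. So there are three cases.

- *Neither team has a lone trip.* Then $b$ is at home on day 2. The only away run of $a$ of length one is day $N$, so $a$ has exactly one home run of length one. Either $a$ is also at home on day 2, or its pattern is $\mathrm{H(AAHH)}^{m-1}\mathrm{A}$.
- *Team $a$ has two lone trips.* They occupy day 2 and days $N-1,N$. So $a$ has exactly one away run of length one, and its only home run of length one is day 1. Its pattern is $\mathrm{HA(HHAA)}^{m-1}$.
- *Team $b$ has two lone trips.* By time reversal, its pattern is $\mathrm{(AAHH)}^{m-1}\mathrm{AH}$.

Two teams with the same pattern could never play each other. So each of these three patterns occurs at most once, which proves the claim of Step 3.

**Step 4: counting.** Exactly $m$ teams are at home on day 2. Hence there are at most $m/2+3$ cheap pairs, and
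$$2\beta\ \ge\ 4m-2\Bigl(\frac m2+3\Bigr)=3m-6.$$
This gives $\beta\ge3n/4-3$. ∎
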